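\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\gamma}
\newcommand{\bg}{{\bar\gamma}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Condensation and sharp upper tails in the spatial preferential attachment model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the upper large deviations of the number of edges and of the size of the largest component in the spatial preferential attachment model of Jacob and M\"orters. In every dimension, and for every slope $\g\in(0,1)$ of the attachment rule, both have speed $(n^{1-\g}\log\log n)^{1/(2-\g)}$, and we identify both rate functions. The excess edges condense on polynomially many vertices of asymptotically equal degree. The same speed governs deviations from the local weak limit. We also prove a conjecture of Hirsch and M\"onch on the number of vertices of large in-degree, with the sharp rate.
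\end{abstract}

\maketitle

\section{Introduction}

Preferential attachment explains power-law degrees by a growth rule \cite{BA}, and placing the vertices in space adds the clustering that the classical models lack \cite{ABCJP}. The \emph{spatial preferential attachment model (S-PAM)} of Jacob and M\"orters \cite{JM15,JM17} has both features. Its edges depend on each other through the degrees. Much subsequent work has therefore been done on the age-dependent random connection model \cite{GGLM}, where the degree of a vertex is replaced by its expected order of magnitude. For typical behaviour this has been a reliable guide. The two models have the same robustness boundary \cite{JM17,GLM,GM}, and the upper bound on distances in the S-PAM \cite{HM} agrees with the asymptotics in the age-dependent model \cite{GGM}.

Much less is known about rare events in the S-PAM. Hirsch and M\"onch \cite{HM} proved a large deviation principle (LDP) with speed $n$, the expected number of vertices, in a topology that does not see vertices of large degree. They conjectured that a positive proportion of such vertices is superexponentially unlikely, and proposed this as a route to the large deviations of finer network characteristics. To our knowledge the conjecture has remained open, and for the number of edges and the largest component not even the speed was known. We settle the conjecture and both upper tail problems.

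Firstly, we show that giving in-degree $k$ to $\e n$ vertices costs asymptotically $\e n\log\log k$ on the exponential scale. So the conjecture is true, by a doubly logarithmic margin, and the LDP for the in-degrees holds in total variation. The difficulty is that one new vertex can raise the degrees of many old ones on many spatial scales at once. We control this by an inequality of John--Nirenberg type.

Secondly, we show that $n$ is nevertheless the wrong speed for the network as a whole. The upper tails of the number of edges and of the largest component have speed
\[
b_n=\big(n^{1-\g}\log\log n\big)^{1/(2-\g)},
\]
and we identify the rate functions. No assumption of robustness or supercriticality is needed. The optimal way to enlarge the giant component alters only the early history of the network. It creates of order $b_n/\log\log n$ hubs, which later attract a positive proportion of all edges and bring a positive proportion of all vertices within bounded distance of each other.

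These results differ from what is known for related models. Van der Hofstad, van der Hoorn, Kerriou, Maitra and M\"orters \cite{HHKMM} studied excess edges, and Jorritsma, Komj\'athy and Mitsche \cite{JKM} an oversized giant, in classes of graphs with conditionally independent edges that contain the age-dependent model. There the upper tails are polynomial and are caused by finitely many vertices of macroscopic degree. In Erd\H os--R\'enyi graphs and long-range percolation the upper tail of the giant is exponential \cite{OC,JKM}. The S-PAM belongs to neither class, so the age-dependent approximation fails for rare events. The closest relative of our condensation result is the theorem of Chatterjee and Harel \cite{CH} that the excess edges of a random geometric graph form a clique. Large deviations of degrees in non-spatial preferential attachment are treated in \cite{CS,DM}.

Section \ref{modelSec} defines the model and states the results. Section \ref{degSec} treats vertices of large in-degree, and Section \ref{tailSec} builds on it to prove the two upper tail theorems. Section \ref{openSec} lists open problems. The appendix contains the facts we need about the variational problems.

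\section{Model definition and main results}\label{modelSec}

\subsection{Definition}

Let $\T=\R^d/\Z^d$, $d\ge1$, with torus distance $|\cdot-\cdot|$, and let $X$ be a Poisson process of unit intensity on $\T\times(0,\infty)$. A point $(x,s)\in X$, often abbreviated to $x$, is a vertex born at time $s$. The attachment rule is $f(k)=\g k+\g'$ with $\g\in(0,1)$ and $\g'>0$. The profile $\vp:[0,\infty)\to(0,1]$ is non-increasing and satisfies
\begin{equation}\label{profEq}
\int_{\R^d}\vp(|y|^d)\d y=1,\qquad \vp(r)=O(r^{-\delta})\quad\text{for some }\delta>1 .
\end{equation}
We put $\vp(\infty)=0$. Pairs of vertices carry independent variables $V_{x,y}$, uniform on $[0,1]$. The vertex $(y,t)$ sends an edge to an older vertex $x$ if and only if
\begin{equation}\label{ruleEq}
V_{x,y}\le\vp\Big(\frac{t|x-y|^d}{f(Z_x(t-))}\Big),
\end{equation}
where $Z_x(t)$ is the in-degree of $x$ at time $t$, equal to $0$ before its birth. Let $G_n$ be the graph at time $n$, $E_n$ its number of edges and $C_n$ its largest component. Components, distances and balls ignore the direction of edges. The normalisation in \eqref{profEq} is that of \cite{JM17}, and the map $(x,t)\mapsto(n^{1/d}x,t/n)$ leads to the coordinates of \cite{HM}.

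The local limit $G_\infty$ of \cite{JM15,JM17} is obtained by applying \eqref{ruleEq} to a unit Poisson process on $\R^d\times(0,1]$, to which a root is added at the origin with a uniform birth time. Here in-degrees jump at rate $f(Z_x)/t$. The mean in-degree of the root, and by mass transport its mean out-degree, is therefore
\[
\mu=\int_0^1\frac{\g'}\g(s^{-\g}-1)\d s=\frac{\g'}{1-\g}.
\]
In particular $G_\infty$ is locally finite. We write $\mc C$ for the component of the root and $\theta=\P(\#\mc C=\infty)$. The root is isolated with a probability $p_0>0$, so $\theta<1$; see Lemma \ref{thetaLem}.

\subsection{Vertices of large in-degree}

Conjecture 5.3 of \cite{HM} asserts that the exponential rate of the following probability diverges with $k$.

\begin{theorem}[Large in-degrees]\label{degThm}
Let $\e>0$ and $P_{n,k}=\P(\#\{x:Z_x(n)\ge k\}\ge\e n)$. Then
\[
\lim_{k\to\infty}\liminf_{n\to\infty}\frac{\log P_{n,k}}{n\log\log k}
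=\lim_{k\to\infty}\limsup_{n\to\infty}\frac{\log P_{n,k}}{n\log\log k}=-\e .
\]
\end{theorem}

Let $\mc M$ be the space of finite measures on $\Z_{\ge0}$. By \cite[Corollary 2.3]{HM}, the in-degree evolution $(n^{-1}\sum_{x\in G_n}\delta_{Z_x(tn)})_{t\in[0,1]}$ satisfies an LDP in the product space $\mc M^{[0,1]}$, with speed $n$ and a good rate function, when $\mc M$ carries the vague topology.

\begin{corollary}\label{tvCor}
This LDP remains true when $\mc M$ carries the total variation topology.
\end{corollary}

\subsection{The number of edges}

Throughout we use the scales
\[
L=\log\log n,\qquad b=b_n=(n^{1-\g}L)^{1/(2-\g)},\qquad D=b^{1-\g}n^\g=nL/b .
\]
They arise as follows. Suppose that $m$ vertices have in-degree of order $s$ at time $s$. At no further cost, each then reaches order $s^{1-\g}n^\g$ at time $n$. To prepare this state we let the $m$ vertices be born before a time of roughly $s/\log n$, when it is still cheap to multiply the birth rate by $\log n$ and so make their degrees grow rapidly. This costs $L$ per vertex. We then keep the birth rate raised by a constant factor until time $s$. This costs order $s$ and serves all $m$ vertices at once. Minimising $mL+s$ subject to $ms^{1-\g}n^\g\asymp n$ gives $s\asymp mL\asymp b$.

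The constants come from optimising the birth rate on the time scale $b$. Let $h(z)=z\log z-z+1$. A measurable function $\la:\T\times(0,\infty)\to[1,\infty)$ is \emph{admissible} if $\la(\cdot,u)\equiv1$ for all large $u$ and
\[
H(\la)=\int_0^\infty\!\!\int_\T h(\la(y,u))\d y\d u<\infty .
\]
A \emph{$(\la,x)$-trajectory} is a non-decreasing function $\zeta$ on $[0,\infty)$, absolutely continuous on compact intervals, such that $\zeta(0)=0$ and
\begin{equation}\label{trajEq}
\zeta'(u)\le\int_\T\vp\Big(\frac{u|x-y|^d}{\g\zeta(u)}\Big)\la(y,u)\d y\qquad\text{for almost all }u.
\end{equation}
Once $\la\equiv1$, the right-hand side is at most $\g\zeta(u)/u$, so that $u^{-\g}\zeta(u)$ is non-increasing. We set
\[
w_\la(x)=\sup_\zeta\lim_{u\to\infty}u^{-\g}\zeta(u),\qquad c_*=\inf\{H(\la):\la\text{ admissible},\ w_\la(0)\ge1\},
\]
where the supremum is over all $(\la,x)$-trajectories. Lemma \ref{trajLem} shows that $0<c_*<\infty$. For $a>0$ let
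\begin{equation}\label{JEq}
J(a)=\min_{\alpha,w>0:\ \alpha w=a}\big(\alpha+c_*w^{1/(1-\g)}\big)=(2-\g)\Big(\frac{c_*}{1-\g}\Big)^{\frac{1-\g}{2-\g}}a^{\frac1{2-\g}} .
\end{equation}
The unique minimiser is $\alpha_a=J(a)/(2-\g)$, $w_a=a/\alpha_a$.

\begin{theorem}[Excess edges]\label{edgeThm}
For every $a>0$,
\[
\lim_{n\to\infty}\frac1{b_n}\log\P\big(E_n\ge(\mu+a)n\big)=-J(a).
\]
Moreover, let $\e\in(0,1)$. Conditionally on $E_n\ge(\mu+a)n$, with probability tending to one, the number of vertices with $|Z_x(n)-w_aD|\le\e w_aD$ lies between $(1-\e)\alpha_ab/L$ and $(1+\e)\alpha_ab/L$.
\end{theorem}

Since $\alpha_a(b/L)\,w_aD=an$, these vertices account for the whole excess. By Lemma \ref{bulkLem} below, $\P(E_n\le(\mu-a)n)$ is exponentially small in $n$. Hence $E_n/n$ satisfies a full LDP with speed $b_n$ and a non-convex rate function.

\subsection{The largest component and distances}

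A vertex born late experiences the hubs as an external field. For measurable $q:(0,1]\to[0,1]$, mark each vertex of $G_\infty$ independently, with probability $q(\tau)$ if it is born at time $\tau$, and put
\[
\theta(q)=\P(\mc C\text{ is infinite or contains a marked vertex}).
\]
This is the analogue of the cluster-size generating function used in \cite{JKM}. In our setting the range of a hub is comparable to the distance between hubs, so their arrangement has to be optimised too. For finite $P\subset\R^d$ and $g\ge0$ define
\[
q_{P,y}(\tau)=1-\prod_{z\in P}\Big(1-\vp\big(\tau^{1-\g}|y-z|^d/\g\big)\Big),\qquad
\Theta(g)=\sup_{R,P}\frac1{R^d}\int_{(0,R)^d}\theta(q_{P,y})\d y,
\]
where the supremum is over $R>0$ and $P\subset(0,R)^d$ with $\#P\le gR^d$. Finally, for $\rho\in[\theta,1)$ let
\begin{equation}\label{IEq}
I(\rho)=\inf\Big\{H(\la)+\int_\T\alpha(x)\d x:\ \int_\T\Theta\big(w_\la(x)\alpha(x)\big)\d x\ge\rho\Big\},
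\end{equation}
where $\la$ is admissible and $\alpha:\T\to[0,\infty)$, the density of hubs, is integrable.

\begin{theorem}[Oversized giant]\label{giantThm}
The function $I$ is continuous, positive and finite on $(\theta,1)$, and for every $\rho\in(\theta,1)$,
\[
\lim_{n\to\infty}\frac1{b_n}\log\P(\#C_n\ge\rho n)=-I(\rho).
\]
The same cost suffices to bring $\rho n$ vertices within bounded distance of each other:
\[
\lim_{R\to\infty}\liminf_{n\to\infty}\frac1{b_n}\log\P\big(\text{some ball of radius $R$ in $G_n$ has at least $\rho n$ vertices}\big)=-I(\rho).
\]
\end{theorem}

Let $\mc L_{n,j}$ be $n^{-1}$ times the sum of the point masses at the rooted balls of radius $j$ in $G_n$, up to isomorphism. Let $\mc L_j$ be the law of the corresponding ball in $G_\infty$, and let $\|\cdot\|$ be the $\ell^1$-norm.

\begin{corollary}[Deviations from the local limit]\label{locCor}
For $j\ge1$ and $\e\in(0,p_0)$ there are $c,C\in(0,\infty)$ such that, for large $n$,
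\[
e^{-Cb_n}\le\P\big(\|\mc L_{n,j}-\mc L_j\|>\e\big)\le e^{-cb_n}.
\]
\end{corollary}

The lower bound is witnessed by the number of isolated vertices. This delimits the neighbourhood LDP with speed $n$ in \cite[Theorem 2.2]{HM}, whose proof explores incoming edges. That LDP cannot hold for undirected balls, since a good rate function with a unique zero would make the number of isolated vertices exponentially concentrated. The LDP for in-degrees is not affected.

\subsection{Conventions}

We write $N(t)$ for the number of vertices born by time $t$ and $\mc F_t$ for the history up to time $t$. Vertices are labelled in order of birth, and union bounds over vertices are over labels. Constants $c,C\in(0,\infty)$ may change from line to line. To show that a non-negative process is a supermartingale we check that its drift is non-positive.

The in-degree $Z_x$ jumps at rate $\psi(f(Z_x)/t)$, where $\psi(v)=\int_\T\vp(|y|^d/v)\d y$. The ratio $\psi(v)/v$ is positive and non-increasing, and by \eqref{profEq}
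\begin{equation}\label{psiEq}
v(1-Cv^{\delta-1})\le\psi(v)\le v .
\end{equation}
As in \cite{DM}, we often measure degrees by $F(k)=\sum_{j<k}1/f(j)=\g^{-1}\log k+\text{const}+o(1)$. We use monotonicity freely: by induction over birth times, deleting vertices, forbidding edges or lowering an initial in-degree can only remove edges.

Lower bounds are proved by changing the law $\P$ to a law $\Q$. If $\mc H(\Q)$ denotes the relative entropy of $\Q$ with respect to $\P$, then every event $\mc E$ satisfies the standard inequality
\begin{equation}\label{entEq}
\log\P(\mc E)\ge-\frac{\mc H(\Q)+\log2}{\Q(\mc E)} .
\end{equation}
Changing the intensity of $X$ from $1$ to a function $\la$ has relative entropy $\iint h(\la)$.

\section{Proof of Theorem \ref{degThm}}\label{degSec}

We first deduce the theorem from two intermediate results, which are proved afterwards. This section does not use that $\g<1$. Hence Theorem \ref{degThm} holds for any normalisation of $\vp$, since a constant can be absorbed into $f$.

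\subsection{The main argument}

Fix $\bg>\g$ and put $\kappa=\bg/\g$. Given $B>1$ and $t_0\in(0,n]$, we call a vertex $(x,s)$ of $G_n$ a \emph{hub} if $s\le t_0$ or if
\begin{equation}\label{hubEq}
Z_x(t)\ge B(t/s)^{\bg}\qquad\text{for some }t\in[s,n].
\end{equation}
The central estimate of the paper confines the hubs to a small region of space-time, chosen from a short list.

\begin{proposition}[Localisation of hubs]\label{locProp}
For every $M\ge1$ there are $c,C,B_0$ such that the following holds if $B\ge B_0$ and $\max\{\log B,nB^{-M}\}\le t_0\le n$. There is a deterministic family $\mc W$ of at most $e^{Ct_0}$ subsets of $\T\times(0,\infty)$, each of volume at most $Ct_0$, such that
\[
\P(\text{no member of $\mc W$ contains all hubs})\le2e^{-ct_0\log B}.
\]
\end{proposition}

\begin{lemma}[Rapid growth]\label{seedLem}
There is $C_1\ge2$ with the following property. Let $2\le k\le t$, and let the intensity of $X$ on $\T\times(t,2t]$ be $C_1\log k$. Then, given $\mc F_t$, each vertex born by time $t$ satisfies $Z_x(2t)\ge k$ with probability at least $1-k^{-2}$.
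\end{lemma}

\begin{proof}[Proof of Theorem \ref{degThm}]
Take $B=\sqrt k$ and $t_0=n(\log\log k)^2/\log k$. For large $k$ we have $B(n/t_0)^\bg\le k$, so every vertex with $Z_x(n)\ge k$ is a hub. A Poisson variable with mean at most $v\le m$ is at least $m$ with probability at most $(ev/m)^m$. Proposition \ref{locProp} with $M=1$ therefore gives, for large $n$,
\[
P_{n,k}\le2e^{-cn(\log\log k)^2}+e^{Ct_0}\Big(\frac{C(\log\log k)^2}{\e\log k}\Big)^{\e n}.
\]
This is the upper bound.

For the lower bound put $K=C_1\log k$ and $t=(1+2/k)\e n/(K\log K)$. Then $k\le t\le n/2$ if first $k$ and then $n$ are large. Under $\Q$ let the intensity be $K\log K$ during $(0,t]$ and $K$ during $(t,2t]$. Then $\mc H(\Q)/(\e n\log\log k)$ does not depend on $n$ and tends to $1$ as $k\to\infty$. Under $\Q$ we have $N(t)/n\to(1+2/k)\e$ in probability. By Lemma \ref{seedLem} and Markov's inequality, with probability at least $1-1/k$, a proportion at least $1-1/k$ of these vertices reaches in-degree $k$. Since $(1+2/k)(1-1/k)>1$, we conclude by \eqref{entEq}.
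\end{proof}

\begin{proof}[Proof of Corollary \ref{tvCor}]
Let $A\ge1$. By Theorem \ref{degThm} there are $k_j$ such that $\P(\#\{x:Z_x(n)\ge k_j\}\ge n/j)\le e^{-jAn}$ for all integers $j,n\ge1$. Choose $C$ with $\P(N(n)>Cn)\le e^{-An}$. The measures of total mass at most $C$ which give mass at most $1/j$ to $[k_j,\infty)$ for every $j$ form a set $\mc K$ that is compact in total variation. In-degrees increase in time, so the evolution lies outside the compact set $\mc K^{[0,1]}$ with probability at most $3e^{-An}$. Exponential tightness transfers an LDP from a Hausdorff topology to a finer one \cite[Corollary 4.2.6]{DZ}.
\end{proof}

\subsection{An exponential integrability estimate}

The function $S$ below will measure the total effect of a birth at $y$ on the logarithms of the degrees of $x_1,\dots,x_m$. It is not uniformly bounded, because every scale can contribute to it. The lemma is a variant of the classical facts that the balayage of a Carleson measure has bounded mean oscillation and that such functions are exponentially integrable, see \cite[Chapter VI]{Ga}. We give a direct proof.

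\begin{lemma}[Exponential integrability]\label{jnLem}
For every $C_0\ge1$ there is $C$ with the following property. Let $x_1,\dots,x_m\in\T$ and $a,r_1,\dots,r_m>0$ satisfy
\begin{equation}\label{carlEq}
a\,\#\{i:|x_i-y|\le r\}\le C_0r^d\qquad\text{for all }y\in\T\text{ and }r\ge\min_ir_i .
\end{equation}
Then $S(y)=a\sum_ir_i^{-d}\vp(|x_i-y|^d/r_i^d)$ satisfies $\int_\T(e^{\beta S}-1)\le\beta(1+C\beta)am$ for $0<\beta\le1/C$.
\end{lemma}

\begin{proof}
Order the points so that $r_1\ge\dots\ge r_m$. Fix $l\ge0$, let $B_i$ be the ball of radius $s_i=2^lr_i$ around $x_i$, and let $S_l=a\sum_is_i^{-d}1_{B_i}$. For integers $j\ge1$,
\[
\int S_l^j\le j!\,a^j\sum_{i_1\le\dots\le i_j}|B_{i_1}\cap\dots\cap B_{i_j}|\prod_{k\le j}s_{i_k}^{-d}.
\]
The volume is at most $2^ds_{i_j}^d$, and it vanishes unless $|x_{i_{k+1}}-x_{i_k}|\le2s_{i_k}$ for all $k<j$. Summing successively over $i_j,\dots,i_2$ with the help of \eqref{carlEq} gives $\int S_l^j\le j!(2^dC_0)^jam$.

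Monotonicity of $\vp$ gives $S\le S_0+\sum_{l\ge1}2^{ld}\vp(2^{(l-1)d})S_l$, and the coefficients are summable. By Minkowski's inequality, $\int S^j\le j!C^jam$. Since $\int S\le am$ by \eqref{psiEq}, the claim follows on expanding the exponential.
\end{proof}

\subsection{Proof of Proposition \ref{locProp} and Lemma \ref{seedLem}}\label{cellSec}

Put $\ell=\log B$. For each $i\ge0$ with $2^it_0<n$, divide $\T$ into $\lfloor(2^it_0/\ell)^{1/d}\rfloor^d$ congruent cubes. Their products with $(2^it_0,2^{i+1}t_0]$ are the \emph{cells of generation $i$}. Every cell has volume between $\ell$ and $2^d\ell$. There are at most $2n$ cells and at most $C\ell$ generations.

\begin{proof}[Proof of Proposition \ref{locProp}]
Let $R=\lceil t_0/\ell\rceil\le2t_0/\ell$. A set with at most $nB$ elements has at most
\begin{equation}\label{countEq}
(enB/R)^R\le(e\ell B^{M+1})^R\le e^{Ct_0}
\end{equation}
subsets of size at most $R$. Let $\mc W$ consist of all unions of $\T\times(0,t_0]$ with at most $R$ cells. This family has the required size and volumes. If no member contains all hubs, then there are $R$ hubs in distinct cells. For large $B$ we have $\P(N(n)>nB)\le e^{-t_0\log B}$. By \eqref{countEq} it thus suffices to show, for a fixed set of $R$ labels, that
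\begin{equation}\label{fixEq}
\P(\text{the vertices with these labels are hubs in distinct cells})\le e^{-ct_0\log B}.
\end{equation}

Call one of these vertices \emph{eligible} if it is born in a cell that contains no older one of them. An eligible vertex becomes \emph{active} when its in-degree reaches $k_0=\lceil\sqrt B\rceil$, and stays active until the inequality in \eqref{hubEq} first holds. Let $Y_x(t)$ be the increment of $F(Z_x(u))-\kappa\log u$ over the part of the active period of $x$ that lies before $t$, and let $Y=\sum_xY_x$. An eligible hub satisfies
\[
Y_x(n)\ge\g^{-1}\log(B/k_0)-C\ge(3\g)^{-1}\log B .
\]
We claim that $(e^{\beta\ell Y(t)})_{t\le n}$ is a supermartingale for some $\beta>0$ not depending on $B$, $t_0$ or $n$. As $\ell R\ge t_0$, Markov's inequality then gives \eqref{fixEq}.

Let $x_1,\dots,x_m$ be the active vertices just before time $t$. Put $f_i=f(Z_{x_i}(t-))$, $r_i^d=f_i/t$ and $a=\ell/t$. A ball of radius $r$ meets at most $C(1+r^d2^jt_0/\ell)$ of the cubes of generation $j$. Active vertices lie in distinct cells with $2^jt_0<t$. So the ball contains at most $C(\ell+r^dt/\ell)$ of them. If $r\ge\min r_i$, then $r^dt\ge f(k_0)\ge\ell^2$ for large $B$. Hence \eqref{carlEq} holds with a constant $C_0$ depending only on $d$ and $M$.

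Let $\beta\le1$. Since $\ell\le f_i$, a birth at $(y,t)$ multiplies $e^{\beta\ell Y}$ by a factor with conditional mean
\[
\prod_i\Big(1+\vp\big(|x_i-y|^d/r_i^d\big)\big(e^{\beta\ell/f_i}-1\big)\Big)\le e^{\beta(1+\beta)S(y)} .
\]
By Lemma \ref{jnLem}, the drift of $e^{\beta\ell Y}$ divided by its current value is at most $\beta(1+C\beta)am-\beta\kappa am$. This is non-positive for small $\beta$, because $\kappa>1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{seedLem}]
While $Z_x(s)=j<k$ and $s\in(t,2t]$, we have $f(j)/s\le\g+\g'$. So the jump rate is at least $cC_1(j+1)t^{-1}\log k$. Until $Z_x$ reaches $k$, the process $Z_x+1$ therefore dominates a Yule process started from one individual, whose value at time $2t$ is geometric with parameter $k^{-cC_1}$. Hence $\P(Z_x(2t)<k\mid\mc F_t)\le2k^{1-cC_1}$, which is at most $k^{-2}$ for large $C_1$.
\end{proof}

\section{Proof of Theorems \ref{edgeThm} and \ref{giantThm}}\label{tailSec}

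Section \ref{interSec} states five intermediate results, and Section \ref{mainSec} deduces the theorems from them. The remaining subsections prove the intermediate results.

\subsection{Intermediate results}\label{interSec}

From now on, hubs are defined with
\[
\bg\in(\g,1),\qquad\eta=(1-\bg)/8,\qquad B=n^\eta,\qquad t_0=bL/\log n .
\]
For large $n$ we have $n^{4\eta}\le b\le\sqrt n$. Hence the in-degree of a vertex that is not a hub is at most
\begin{equation}\label{nonhubEq}
B(n/t_0)^\bg\le n^{-3\eta+o(1)}D .
\end{equation}
Given a level $A>0$, we call a sequence of events \emph{negligible} if their probabilities are at most $e^{-Ab+o(b)}$. A \emph{partition} is a partition of $\T$ into congruent cubes $Q$ of side at most $1/2$. We write $w_\la(Q)$ for the maximum of the upper semicontinuous function $w_\la$ over the closure $\bar Q$.

For $U\ge1$, consider the measures
\[
\nu_n=\frac1b\sum_{(y,t)\in X,\ t\le Ub}\delta_{(y,t/b)},\qquad\pi_n=\frac Lb\sum_{x\text{ hub}}\delta_x
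\]
on $\T\times[0,U]$ and $\T$, in the weak topology. We write $|\pi|$ for total mass. If $\nu$ has a density, then $H(\nu)$ is the integral of $h$ of this density, and otherwise $H(\nu)=\infty$. The first result says that the two costs in \eqref{IEq} add up.

\begin{proposition}[Joint cost]\label{jointProp}
The pair $(\nu_n,\pi_n)$ satisfies the large deviation upper bound with speed $b$ and good rate function $H(\nu)+|\pi|$.
\end{proposition}

The second says that the early history controls the degrees at all later times.

\begin{proposition}[Degree bounds]\label{profProp}
For $A>0$ and $\e\in(0,1)$ there are $U\ge1$ and $C$ such that the variables $\xi_x=Z_x(Ub)/(U^\g b)$ have the following properties.
\begin{enumerate}[(a)]
\item Outside a negligible event, every $x\in G_n$ satisfies $\xi_x\le C$ and $f(Z_x(t))\le\g(\xi_x+\e)D(t/n)^\g$ for all $t\in[Ub,n]$.
\item For each $\nu$ with $H(\nu)\le A$ there is an admissible $\la$ with $H(\la)\le H(\nu)$ such that, for every partition, $\nu$ has an open neighbourhood $\mc N$ as follows. Outside a negligible event, if $\nu_n\in\mc N$, then all but $(\log n)^4$ vertices satisfy $\xi_x\le w_\la(Q)+2\e$, where $Q$ is the cube containing $x$.
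\end{enumerate}
\end{proposition}

\begin{proposition}[No excess outside the hubs]\label{restProp}
Let $A,\e>0$. If $\bg$ is close enough to $\g$, then the event $\sum_{x\text{ not a hub}}Z_x(n)>(\mu+\e)n$ is negligible.
\end{proposition}

The bulk of the graph is handled by truncation, as in \cite{HM}. Let $G_n^r\subset G_n$ be built by \eqref{ruleEq} on the vertices born in $(n/r,n]$, with edges longer than $rn^{-1/d}$ forbidden. For large $n$ it is independent of $\mc F_{Ub}$. An \emph{$M$-field} is a function
\begin{equation}\label{fieldEq}
q_n(y,\tau)=1-\prod_{i\le m}\Big(1-\vp\Big(\frac{\tau^{1-\g}|x_i-y|^d}{\g w_iD/n}\Big)\Big),\qquad(y,\tau)\in\T\times(0,1],
\end{equation}
with $0\le m\le Mn/D$ sources $x_i\in\T$ of weights $w_i\in[1/M,M]$.

\begin{lemma}[The bulk]\label{bulkLem}
Let $\Phi$ be a bounded function of the ball of a fixed radius in a rooted, directed graph with marks, and let $\e>0$. For all sufficiently large $r$ and all $M$ there is $c>0$ such that the following holds for large $n$ and every $M$-field $q_n$. If the vertices $(y,\tau n)$ of $G_n^r$ are marked independently with probability $q_n(y,\tau)$, then with probability at least $1-e^{-cn}$,
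\[
\Big|\frac1n\sum_{x\in G_n^r}\Phi(G_n^r,x)-\int_\T\E_{q_n(y,\cdot)}\Phi(G_\infty)\d y\Big|\le\e .
\]
Here $\E_q$ refers to marking $G_\infty$ according to $q$. Moreover, moving all sources by $o((D/n)^{1/d})$ changes an $M$-field by $o(1)$ in $L^1$.
\end{lemma}

Let $Z_x^r$ be the in-degree in $G_n^r$. Applied to truncated in-degrees, the lemma shows that for every $\e>0$ there is $k$ such that, for all large $r$, with probability at least $1-e^{-cn}$,
\begin{equation}\label{localEdgeEq}
\sum_{x\in G_n^r}\min\{Z_x^r,k\}\ge(\mu-\e)n .
\end{equation}

The last result supplies the lower bounds.

\begin{proposition}[Planting hubs]\label{plantProp}
Let $\la$ be admissible and $\e\in(0,1)$. There is $U$ such that the following holds for every sufficiently fine partition and every $\alpha>0$. For each $n$, take at most $\alpha b/L$ disjoint boxes of volume $1/b$, each contained in a cube of the partition. Then there is a law $\Q$, changing only the distribution of $X$ before time $Ub$, with
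\[
\mc H(\Q)\le(\alpha+H(\la)+\e+o(1))b,
\]
under which the following holds with probability tending to one. The oldest vertex $x$ of each box is born before time $b$ and satisfies
\[
Z_x(t)\ge(1-\e)w_\la(Q)D(t/n)^\g\qquad\text{for all }t\in[Ub,n],
\]
where $Q$ is the cube containing $x$. Any two of these \emph{planted} vertices have a common neighbour.
\end{proposition}

\subsection{The main argument}\label{mainSec}

Both upper bounds use the following consequence of Proposition \ref{jointProp}. If each point of the compact set $\mc K_A=\{(\nu,\pi):H(\nu)+|\pi|\le A\}$ is given an open neighbourhood, then finitely many of these cover $\mc K_A$, and it is negligible that $(\nu_n,\pi_n)$ lies in none of them.

\begin{proof}[Proof of Theorem \ref{edgeThm}]
\emph{Lower bound.} By Lemma \ref{trajLem}(d) there is $\la$ with $w_\la(0)\ge w_a$ and $H(\la)\le c_*w_a^{1/(1-\g)}+\e$. Apply Proposition \ref{plantProp} with $\alpha=\alpha_a/(1-\e)^2$ and $\lfloor\alpha b/L\rfloor$ boxes in the cube containing $0$. With $\Q$-probability tending to one, the planted vertices receive at least $an/(1-\e)-o(n)$ edges. By \eqref{localEdgeEq}, $G_n^r$ has another $(\mu-\e a/2)n$ edges if $r$ is large. Now use \eqref{entEq} and let $\e\to0$.

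\emph{Upper bound.} Fix $A$ and $\e$, and take $U$ and $\bg$ from Propositions \ref{profProp} and \ref{restProp}. For $(\nu,\pi)\in\mc K_A$ put $\alpha=|\pi|$ and $w=(H(\nu)/c_*)^{1-\g}$. By Lemma \ref{trajLem}(d), the function $\la$ of Proposition \ref{profProp}(b) satisfies $w_\la\le w$. Hence $(\nu,\pi)$ has a neighbourhood on which the following holds outside a negligible event.
\begin{enumerate}[(i)]
\item There are at most $(\alpha+\e)b/L$ hubs.
\item Their in-degrees are at most $(w+3\e)D$, with at most $(\log n)^4$ exceptions, of in-degree $O(D)$.
\item If $E_n\ge(\mu+a)n$, then their in-degrees sum to at least $(a-\e)n$.
\end{enumerate}
For large $n$, the event $E_n\ge(\mu+a)n$ thus forces
\begin{equation}\label{awEq}
(\alpha+\e)(w+3\e)\ge a-2\e,\qquad\text{while}\qquad\alpha+c_*w^{1/(1-\g)}\le A .
\end{equation}
If $A<J(a)$ and $\e$ is small, then \eqref{awEq} has no solution, so the event is negligible.

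\emph{Condensation.} Take $A=J(a)+\e$. By the lower bound, negligible events now have vanishing conditional probability. As $\e\to0$, all solutions of \eqref{awEq} converge to $(\alpha_a,w_a)$. Then the lower bound in (iii) approaches the product of the upper bounds in (i) and (ii). So the number of hubs is arbitrarily close to $\alpha_ab/L$ in ratio, and all but an arbitrarily small proportion of them have in-degree arbitrarily close to $w_aD$ in ratio. All other vertices have in-degree $o(D)$ by \eqref{nonhubEq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{giantThm}]
The properties of $I$ are proved in Lemma \ref{thetaLem}. That lemma also provides a concave modulus of continuity $\omega$ for $\Theta$, and for $q\mapsto\theta(q)$ in $L^1$. By Jensen's inequality, changing a field $q_n$ by $o(1)$ in $L^1$ therefore changes $\int\theta(q_n(y,\cdot))\d y$ by $o(1)$.

\emph{Upper bound.} Let $0<A<I(\rho)$. Choose $\chi>0$ with $\rho-6\chi>\theta$ and $A<I(\rho-6\chi)$, and then $K$ with $\P(K<\#\mc C<\infty)\le\chi$. Choose $\e\in(0,1)$ with $\omega(3\e A)<\chi$ and $2K(2A+6)\e\le\chi$. Take $U$ and $\bg$ from Propositions \ref{profProp} and \ref{restProp}, and let $r$ be large.

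Let $(\nu,\pi)\in\mc K_A$, let $\la$ be as in Proposition \ref{profProp}(b), and let $\alpha$ be the density of the absolutely continuous part of $\pi$. Since $H(\la)+\int\alpha\le A$, we have $\int\Theta(w_\la\alpha)<\rho-6\chi$, and hence $\int\Theta((w_\la+3\e)\alpha)<\rho-5\chi$. For a cube $Q$ put
\[
w_Q=w_\la(Q)+3\e,\qquad\alpha_Q=\pi(\bar Q)/|Q|+|Q| .
\]
As $Q$ shrinks to $x$, we have $w_Q\to w_\la(x)+3\e$ by upper semicontinuity, and $\alpha_Q\to\alpha(x)$ for almost every $x$ by Lebesgue's differentiation theorem. By bounded convergence there is a partition with
\begin{equation}\label{partEq}
\sum_Q|Q|\,\Theta(w_Q\alpha_Q)<\rho-5\chi .
\end{equation}
The conditions
\begin{equation}\label{nbEq}
\nu_n\in\mc N,\qquad|\pi_n|<A+1,\qquad\pi_n(\bar Q)<\alpha_Q|Q|\quad\text{for all }Q
\end{equation}
describe an open neighbourhood of $(\nu,\pi)$. It suffices to show that, outside a negligible event, they imply $\#C_n<\rho n$.

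Let $S_Q$ be the set of vertices in $Q$ with $\e<\xi_x\le w_\la(Q)+2\e$, and let $S=\bigcup_QS_Q$. These sets are $\mc F_{Ub}$-measurable. Their elements are hubs, because $B(Ub/t_0)^\bg=o(b)$. So \eqref{nbEq} implies the $\mc F_{Ub}$-measurable event that $\#S_Q\le\alpha_Q|Q|b/L$ for all $Q$. We condition on $\mc F_{Ub}$ and work on this event.

Let $q_n$ be the field whose sources are the points of $S$, with weight $w_Q$ on $S_Q$. Mark a vertex $(y,\tau n)$ of $G_n^r$ if
\begin{equation}\label{markEq}
V_{x,y}\le\vp\Big(\frac{\tau^{1-\g}|x-y|^d}{\g w_QD/n}\Big)\qquad\text{for some $Q$ and some }x\in S_Q .
\end{equation}
These marks are distributed as in Lemma \ref{bulkLem}. By Proposition \ref{profProp}(a), outside a negligible event every vertex of $G_n^r$ that is adjacent to $S$ is marked.

Removing the sources outside $Q$ changes $q_n$ by $o(1)$ in $L^1(Q\times(0,1])$. Indeed, there are $O(n/D)$ of them, and each contributes $o(D/n)$ outside any fixed neighbourhood of the boundary of $Q$. In the unit of length $(w_QD/n)^{1/d}$, the cube $Q$ has volume $R^d=|Q|b/(w_QL)$ and contains at most $w_Q\alpha_QR^d$ sources. The definition of $\Theta$ gives
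\[
\int_Q\theta(q_n(y,\cdot))\d y\le|Q|\,\Theta(w_Q\alpha_Q)+o(1).
\]
By \eqref{partEq}, Lemma \ref{bulkLem} and the choice of $K$, outside a negligible event at least $(1-\rho+3\chi)n$ vertices lie in components of $G_n^r$ that have at most $K$ vertices and no mark.

Such a component has no edge to $S$. So it is a component of $G_n$, unless it meets an edge of $G_n\setminus G_n^r$ whose older endpoint is not in $S$. We count these edges outside a negligible event. By Proposition \ref{restProp} and \eqref{localEdgeEq}, and because there are $o(n)$ hubs, at most $3\e n$ of them point to non-hubs. By Proposition \ref{profProp}, the hubs outside $S$ have in-degree at most $2\e D$, with at most $(\log n)^4$ exceptions of in-degree $O(D)$. They receive at most $2\e(A+1)n+o(n)$ edges. In total there are at most $(2A+6)\e n$ such edges, and each affects at most $2K$ of the vertices counted above. Hence at least $(1-\rho+2\chi)n$ vertices lie in components of $G_n$ of size at most $K$. As $N(n)>(1+\chi)n$ is negligible, $\#C_n<\rho n$ follows.

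\emph{Lower bound.} It suffices to prove the lower bound for balls. Let $\chi>0$. By Lemma \ref{thetaLem}(c) there is a pair $(\la,\alpha)$ of cost at most $I(\rho)+\chi$ with $\int\Theta(w_\la\alpha)>\rho$, such that $w_\la$ and $\alpha$ are bounded away from zero. Choose $\e\in(0,\chi)$ so small that $\int\Theta((1-\e)w_\la\alpha)>\rho$. This time let $w_Q=(1-\e)w_\la(Q)$, and let $\alpha_Q$ be the average of $\alpha$ over $Q$. By Fatou's lemma, $\sum_Q|Q|\Theta(w_Q\alpha_Q)>\rho$ for all fine partitions. Fix one to which Proposition \ref{plantProp} applies.

For each $Q$ choose a pair $(R_Q,P_Q)$ so close to the supremum defining $\Theta(w_Q\alpha_Q)$ that the strict inequality persists. We may take $P_Q\ne\emptyset$, since $\Theta(g)>\theta$ for $g>0$. Scale the pattern $P_Q\subset(0,R_Q)^d$ by $(w_QD/n)^{1/d}$ and fill $Q$ with a grid of copies, up to a boundary layer thinner than one copy. This produces at most $\alpha_Q|Q|b/L$ points in $Q$. Since $1/b=o(D/n)$, the cubic boxes of volume $1/b$ centred at these points are disjoint and lie in $Q$ for large $n$. Let $\Q$ be the law that Proposition \ref{plantProp} provides for them. Then $\mc H(\Q)\le(I(\rho)+2\chi+o(1))b$.

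Condition on $\mc F_{Ub}$, let $S_Q$ be the set of planted vertices in $Q$, and define $q_n$ and the marks as in \eqref{markEq}. The planted vertices lie within $o((D/n)^{1/d})$ of the centres of their boxes. So $\liminf_n\int_\T\theta(q_n(y,\cdot))\d y>\rho$, uniformly in their positions. Every $y$ lies within $O((D/n)^{1/d})$ of a source, so $q_n$ is bounded below by a constant $c>0$. If $q\ge c$, then the ball of radius $K$ in $G_\infty$ contains a mark with probability at least $\theta(q)-(1-c)^K$, because this ball either covers $\mc C$ or has more than $K$ vertices.

Take $K$ and then $r$ large. By Lemma \ref{bulkLem}, with $\Q$-probability tending to one, at least $\rho n$ vertices are within distance $K$ of a marked vertex. On the event in Proposition \ref{plantProp}, marked vertices are adjacent to planted ones, and planted vertices are within distance two of each other. Thus a ball of radius $K+3$ has at least $\rho n$ vertices. We conclude by \eqref{entEq}.
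\end{proof}

\begin{proof}[Proof of Corollary \ref{locCor}]
If $\#C_n\ge\rho n$ and $N(n)\le(2-\rho)n$, then at most $2(1-\rho)n$ vertices are isolated. With $\rho$ close to $1$, Theorem \ref{giantThm} gives the lower bound.

For the upper bound let $\chi>0$. Choose $K$ such that the ball of radius $2j$ in $G_\infty$ has more than $K$ vertices with probability at most $\chi$. Call a vertex of $G_n^r$ \emph{tame} if its ball of radius $2j$ in $G_n^r$ has at most $K$ vertices. For large $r$, Lemma \ref{bulkLem}, \eqref{localEdgeEq} and Theorem \ref{edgeThm} show that the following holds with probability at least $1-e^{-cb}$. The empirical measure of the $j$-balls of tame vertices in $G_n^r$ is within $2\chi$ of $\mc L_j$, we have $N(n)\le(1+\chi)n$, and $G_n\setminus G_n^r$ has at most $\chi n/K$ edges. At most $K$ tame vertices lie within distance $j$ of any given vertex in $G_n^r$. So the additional edges change at most $2\chi n$ of these balls, and $\|\mc L_{n,j}-\mc L_j\|\le9\chi$.
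\end{proof}

\subsection{Proof of Propositions \ref{jointProp} and \ref{profProp}}

\begin{proof}[Proof of Proposition \ref{jointProp}]
Let $\Omega_n$ be the event that a member of $\mc W$ contains all hubs. By Proposition \ref{locProp} with $M=1/\eta$, we have $\P(\Omega_n^c)\le2e^{-cbL}$. Let $g$ be continuous on $\T\times[0,U]$ and $\chi\in(0,1)$. The Laplace functional of $X$ gives
\begin{align*}
\E\big[e^{b\int g\d\nu_n+\chi b|\pi_n|};\Omega_n\big]
&\le\sum_{W\in\mc W}\E\,e^{b\int g\d\nu_n+\chi L\#(X\cap W)}\\
&\le\exp\Big(Ct_0+b\int(e^g-1)+Ct_0e^{\|g\|_\infty}(\log n)^\chi\Big).
\end{align*}
The terms containing $t_0$ are $o(b)$. The choice $g=1$, $\chi=1/2$ shows that the total masses, and hence the pairs, are exponentially tight. By the variational formula for entropy,
\[
\sup_{g,\chi}\Big(\int g\d\nu-\int(e^g-1)+\chi|\pi|\Big)=H(\nu)+|\pi| .
\]
So this function has compact level sets, and the exponential Markov inequality yields the upper bound for compact sets as in \cite[Theorem 4.5.3]{DZ}. Exponential tightness extends it to closed sets.
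\end{proof}

\begin{proof}[Proof of Proposition \ref{profProp}]
(a) Fix a label and put $W=f(Z_x)/\g=Z_x+\g'/\g$. This process jumps by one at rate at most $\g W/t$. For $T>0$ and $a\in(0,1/2]$, the function $p(t)=-\log(1-a(T/t)^\g)$ solves $p'=-\g(e^p-1)/t$. Hence $(e^{p(t)W(t)})_{t\ge T}$ is a supermartingale. Since $p(t)\ge a(T/t)^\g$ and $p(T)\le a+a^2$, the maximal inequality gives
\begin{equation}\label{yuleEq}
\P\big(W(t)\ge(W(T)+z)(t/T)^\g\text{ for some }t\ge T\mid\mc F_T\big)\le e^{a^2W(T)-az}.
\end{equation}
Outside a negligible event, $N(n)\le n^2$ and $N(b)\le C'b$, where $C'$ depends on $A$. Apply \eqref{yuleEq} to the first $n^2$ labels with $T=b$, $a=1/2$ and $z$ a large multiple of $b$. This shows that, outside a negligible event, all vertices satisfy $W(Ub)\le CU^\g b$, with $C\ge1$ not depending on $U$. Now apply \eqref{yuleEq} with $T=Ub$, $z=\e U^\g b/2$ and $a=\e/(4C)$. The right-hand side is at most $\exp(-\e^2U^\g b/(16C))$, which is negligible for large $U$. Since $U^\g b\,(t/(Ub))^\g=D(t/n)^\g$, this proves (a) for all large $U$.

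(b) Call a vertex $(x,s)$ with $s\le Ub$ \emph{regular} if
\[
\sup_{t\le Ub}\Big|Z_x(t)-\sum_{(y,u)\in X,\ s<u\le t}\vp\Big(\frac{u|x-y|^d}{f(Z_x(u-))}\Big)\Big|\le\frac b{\log n}.
\]
Given $X$, the expression inside the absolute value is a martingale with increments bounded by one. These martingales are conditionally independent, as each uses only the variables $V_{x,\cdot}$. The event $N(Ub)>b\log n$ is negligible. Outside it, the maximal Azuma inequality bounds the conditional probability that a vertex is irregular by $2\exp(-b/(2\log^3n))$. So more than $(\log n)^4$ vertices are irregular with probability at most $e^{-cb\log n}$.

Let $\la$ be the maximum of $1$ and the density of $\nu$ up to time $U$, and let $\la=1$ afterwards. Then $H(\la)\le H(\nu)$. If $U$ is large in terms of $A$ and $\e$, then Lemma \ref{trajLem}(b) shows that every $(\la,x)$-trajectory satisfies $U^{-\g}\zeta(U)\le w_\la(x)+\e$.

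We claim that, for a suitable $\mc N$ and large $n$, every regular vertex satisfies the bound in (b). Otherwise there are a cube $Q$, a sequence $n_i\to\infty$ and configurations with $\nu_{n_i}\to\nu$, containing regular vertices $x_i\in Q$ with $\xi_{x_i}>w_\la(Q)+2\e$. We may assume $x_i\to x\in\bar Q$. By regularity, the functions $\zeta_i(u)=Z_{x_i}(ub_{n_i})/b_{n_i}$ satisfy the assumptions of Lemma \ref{closedLem}. We obtain a $(\la,x)$-trajectory with $U^{-\g}\zeta(U)\ge w_\la(x)+2\e$, a contradiction. Vertices born after time $Ub$ have $\xi_x=0$.
\end{proof}

\subsection{Proof of Proposition \ref{restProp} and Lemma \ref{bulkLem}}

\begin{proof}[Proof of Proposition \ref{restProp}]
We use the cells of Section \ref{cellSec}, which now have volume $O(\log n)$. Call a vertex born in $(t_0,n]$ \emph{ordinary} if it is among the first $\lfloor\log^2n\rfloor$ vertices of its cell. The number $N'$ of other vertices in a given cell satisfies $\E e^{N'}\le1+\exp(O(\log n)-\log^2n)$. By independence of the cells, it is negligible that there are more than $b\log n$ such vertices in total. By \eqref{nonhubEq}, the non-hubs among them then receive $o(n)$ edges.

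Call an ordinary vertex \emph{live} from its birth until the inequality in \eqref{hubEq} first holds. Let $Y(t)$ count the edges received by live vertices up to time $t$. It remains to bound $Y(n)$. Let $S_t(y)$ be the conditional mean of the jump of $Y$ caused by a birth at $(y,t)$. By \eqref{psiEq},
\[
\int_\T S_t\le\frac{\g Y(t-)+\g'N(t-)}t .
\]
A live vertex of generation $i$ has $f(Z_x(t-))\le CBt/(2^it_0)$, and the cubes of this generation have volume at least $1/(2^it_0)$. So each generation contributes at most
\[
\log^2n\sum_{z\in\Z^d}\vp\Big(\frac{(|z|-\sqrt d)_+^d}{CB}\Big)\le CB\log^2n
\]
to $S_t(y)$, and $S_t\le CB\log^3n$.

Put $p(t)=n^{-2\eta}(t_0/t)^\bg$ for $t\ge t_0$. Then $p(t)(1+S_t)\to0$ uniformly. A birth at $(y,t)$ multiplies $e^{pY}$ by a factor with conditional mean at most $\exp((e^p-1)S_t(y))$, which is at most $1+\kappa pS_t(y)$ for large $n$. Since $p'=-\kappa\g p/t$, the process
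\[
\exp\Big(p(t)Y(t)-\kappa\g'\int_{t_0}^tp(s)N(s)\frac{\d s}s\Big),\qquad t_0\le t\le n,
\]
is a supermartingale. We have $np(n)\ge n^{2\eta}t_0\gg b$. Moreover, outside a negligible event, $N(s)\le\kappa s+b\log n$ for all $s$, because $e^{\beta(N(s)-\kappa s)}$ is a supermartingale for small $\beta>0$. Thus, outside a negligible event,
\[
Y(n)\le\frac{\e n}2+\kappa\g'\int_{t_0}^n\Big(\frac ns\Big)^\bg(\kappa s+b\log n)\frac{\d s}s\le\frac{\e n}2+\frac{\kappa^2\g'}{1-\bg}\,n+o(n).
\]
The last fraction tends to $\mu$ as $\bg\downarrow\g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bulkLem}]
Moving a source of weight $w$ by at most $\chi(wD/n)^{1/d}$ changes $q_n$ in $L^1$ by at most
\[
\frac{wD}n\int_0^1\!\!\int_{\R^d}\Big[\vp\big(\tau^{1-\g}(|y|-\chi)_+^d/\g\big)-\vp\big(\tau^{1-\g}(|y|+\chi)^d/\g\big)\Big]\d y\d\tau .
\]
The integral tends to $0$ with $\chi$ by dominated convergence. Summing over the sources proves the last assertion.

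Let $K$ be the radius on which $\Phi$ depends. Then $\Phi(G_n^r,x)$ is determined by the vertices within distance $(K+1)rn^{-1/d}$ of $x$, their marks and their edge variables. Divide $\T$ into cubes of volume of order $1/n$. The contribution of a cube to the sum is bounded by $\|\Phi\|_\infty$ times a Poisson variable of bounded mean. The cubes fall into boundedly many classes within which these contributions are independent. By Chernoff's bound, the sum is within $\e n/3$ of its mean with probability at least $1-e^{-cn}$.

Let $G_\infty^r\subset G_\infty$ be built on the vertices born after time $1/r$, with edges longer than $r$ forbidden. By the Mecke formula, the mean is an integral over the position $y$ and the birth time of an added vertex. Within distance $(K+1)rn^{-1/d}$ of $y$, replace the marking probabilities by $q_n(y,\cdot)$. After rescaling, the mean divided by $n$ becomes $\int_\T\E_{q_n(y,\cdot)}\Phi(G_\infty^r)\d y$, where $\Phi=0$ if the root is absent. Coupling the marks bounds the error by
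\[
C\sup_{|z|\le(K+1)rn^{-1/d}}\|q_n(\cdot+z,\cdot)-q_n\|_1,
\]
which is $o(1)$ by the first paragraph, as $D\to\infty$. Finally, $G_\infty$ is locally finite. Almost surely, for large $r$, all vertices in the ball of radius $K$ therefore have the same incoming edges in $G_\infty^r$ as in $G_\infty$. So $\E_q\Phi(G_\infty^r)\to\E_q\Phi(G_\infty)$ uniformly in $q$.
\end{proof}

\subsection{Proof of Proposition \ref{plantProp}}

\begin{proof}
Take $U\ge1$ with $\la\equiv1$ after time $U$. A further lower bound on $U$, depending only on $\la$ and $\e$, appears in Step 3. Let $q_0=\vp(4d^{d/2}/\g)$, and choose $u_0\in(0,1)$ with $\int_0^{u_0}\!\int_\T h(4\la/q_0)\le\e$. Put $t_1=b/(L^2\log n)$. The law $\Q$ treats the following time intervals independently.
\begin{itemize}
\item On $(0,t_1]$, condition every box to contain a vertex.
\item On $(t_1,2t_1]$, use the intensity $C_1\log t_1$.
\item On $(2t_1,u_0b]$, use the intensity $4\la(y,t/b)/q_0$.
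\item Afterwards, use the intensity $\la(y,t/b)$.
\end{itemize}
The first change costs $-\log(1-e^{-t_1/b})=(1+o(1))L$ per box. The others cost $O(b/L)$, at most $\e b$, and at most $H(\la)b$. This gives the bound on $\mc H(\Q)$.

By Lemma \ref{seedLem} with $k=t=t_1$, with probability tending to one all planted vertices satisfy $Z_x(2t_1)\ge t_1$. We follow a planted vertex $x\in Q$ through the later intervals. Each estimate fails with probability $o(L/b)$, which allows a union bound. Choose $x_Q\in\bar Q$ and a $(\la,x_Q)$-trajectory $\zeta$ with
\[
\zeta(U)\ge(1-\e/2)w_\la(Q)U^\g .
\]

\emph{Step 1: up to time $u_0b$.} Let $\Pi(t)$ count the vertices $y$ born in $(2t_1,t]$ with $V_{x,y}\le q_0$. This is a Poisson process of rate at least $4$. Its mean at time $u_0b$ is $(4+o(1))\Lambda b$, where $\Lambda=\int_0^{u_0}\!\int_\T\la\ge\max\{u_0,\zeta(u_0)\}$. With probability at least $1-e^{-ct_1}$, we have $t_1+\Pi(t)\ge t/4$ throughout and $\Pi(u_0b)\ge3\Lambda b$. A vertex counted by $\Pi$ at time $t$ connects to $x$ if $Z_x(t-)\ge t/4$. By induction over their birth times, all of them do. Therefore
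\[
Z_x(u_0b)\ge(\zeta(u_0)+2u_0)b .
\]
For two given planted vertices, some vertex is counted for both with probability at least $1-e^{-cb}$. This provides the common neighbours.

\emph{Step 2: up to time $Ub$.} Let $\sigma^2$ be the diameter of the cubes. As $\la$ is integrable on $\T\times(0,U]$, the following holds if $\sigma$ is small in terms of $\la$, $u_0$ and $U$. The integral of $\la$ over any ball of radius $\sigma$ and times up to $U$ is at most $u_0/2$, and $(1+\sigma)^d\zeta\le\zeta+u_0$ on $[0,U]$. Let $\Pi'(u)$ count the vertices $(y,vb)$ with $u_0<v\le u$ and
\[
|y-x_Q|\ge\sigma,\qquad V_{x,y}\le\vp\Big(\frac{v|x_Q-y|^d}{\g\zeta(v)}\Big).
\]
This is a Poisson process of total mean $O(b)$. By \eqref{trajEq}, its mean at $u$ is at least $(\zeta(u)-\zeta(u_0)-u_0/2)b$. So with probability at least $1-e^{-cb}$,
\[
\Pi'(u)\ge(\zeta(u)-\zeta(u_0)-u_0)b\qquad\text{for all }u\in[u_0,U].
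\]
A counted vertex satisfies $|x-y|\le(1+\sigma)|x_Q-y|$. Hence it connects to $x$ if $Z_x(vb-)\ge(\zeta(v)+u_0)b$. By Step 1 and induction, all counted vertices connect to $x$, and $Z_x(Ub)\ge(\zeta(U)+u_0)b$.

\emph{Step 3: up to time $n$.} We may assume $w_\la(Q)>0$. By monotonicity, $Z_x$ dominates the in-degree process $Z$ started at time $Ub$ from $z_0=\lceil(1-\e/2)w_\la(Q)U^\g b\rceil$. The intensity is now $1$, so
\[
F(Z(t))-F(z_0)-\int_{Ub}^t\frac{\psi(f(Z(s))/s)}{f(Z(s))}\d s
\]
is a martingale. Its quadratic variation is at most $\sum_{j\ge z_0}f(j)^{-2}=O(1/b)$. By Doob's inequality, its absolute value stays below $L^{-1/3}$ except with probability $O(L^{2/3}/b)$. In that case the upper bound in \eqref{psiEq} gives $Z(t)\le2z_0(t/(Ub))^\g$. As $w_\la$ is bounded, $f(Z(t))/t\le C(t/b)^{\g-1}$ with $C$ not depending on $U$ or $Q$. The lower bound in \eqref{psiEq} now gives
\[
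\log\frac{Z(t)}{z_0}\ge\g\log\frac t{Ub}-CU^{-(1-\g)(\delta-1)}-o(1)\qquad\text{for all }t\ge Ub .
\]
For large $U$ this is the required estimate.
\end{proof}

\section{Extensions and open problems}\label{openSec}

\subsection{The variational problems}
We have no closed formula for $c_*$ or $\Theta$. It would be interesting to know for which $\rho$ the infimum in \eqref{IEq} can be restricted to spatially constant $\la$ and $\alpha$. Concentrating the hubs lets them share the additional early vertices, whereas spreading them out reduces the overlap of their neighbourhoods.

\subsection{Other deviations}
Corollary \ref{locCor} identifies the speed for the empirical neighbourhood distribution, but not a rate function. It bounds the deviation probabilities of every bounded local average, such as the average clustering coefficient, by $e^{-cb_n}$. A full LDP would have to describe the edges between hubs as well. We have also not treated the lower tail of the largest component, where \cite{JKM} suggests a different mechanism.

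\appendix
\section{Appendix}

We first collect the facts about trajectories.

\begin{lemma}\label{closedLem}
Let $\la$ be admissible, and let $\nu_i\to\nu$ weakly on $\T\times[0,U]$, where $\nu$ has a density bounded by $\la$. Let $x_i\to x$ and $\e_i\downarrow0$. Let $\zeta_i$ be non-decreasing with $\zeta_i(0)=0$ and
\[
\zeta_i(v)-\zeta_i(u)\le\e_i+\int_{\T\times(u,v]}\vp\Big(\frac{s|x_i-y|^d}{\g\zeta_i(s)+\e_i}\Big)\nu_i(\mathrm dy,\mathrm ds)\qquad\text{for }0\le u<v\le U .
\]
Then a subsequence of $(\zeta_i)$ converges uniformly on $[0,U]$ to a $(\la,x)$-trajectory.
\end{lemma}

\begin{proof}
By Helly's theorem, a subsequence converges pointwise to some $\zeta$. As $\vp\le1$, we have $\zeta(v)-\zeta(u)\le\nu(\T\times(u,v])$. So $\zeta$ is absolutely continuous, and by monotonicity the convergence is uniform. For $\chi>0$ and large $i$, the integrand is at most $\vp(s(|x-y|-\chi)_+^d/(\g\zeta(s)+\chi))$. This function is bounded and continuous almost everywhere, so we can pass to the limit in $i$. Letting $\chi\to0$ gives \eqref{trajEq} on $[0,U]$. We extend $\zeta$ as a constant.
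\end{proof}

\begin{lemma}\label{trajLem}
Let $\la$ be admissible with $H(\la)\le A$.
\begin{enumerate}[(a)]
\item Every trajectory satisfies $\zeta(u)\le5(1+A)u^\g$ for $u\ge1$.
\item If $\la\equiv1$ after time $U\ge1$, then $0\le\sup_\zeta U^{-\g}\zeta(U)-w_\la(x)\le CU^{-(1-\g)(\delta-1)}$, where the supremum is over $(\la,x)$-trajectories and $C$ depends only on $A$ and the model. The function $w_\la$ is upper semicontinuous.
\item For $\e>0$ there is $w_0>0$, not depending on $\la$ or $A$, and an admissible $\la'\ge\la$ with $H(\la')\le H(\la)+\e$ and $w_{\la'}\ge w_0$.
\item We have $0<c_*<\infty$ and $\inf\{H(\la):w_\la(x)\ge w\}=c_*w^{1/(1-\g)}$ for all $x\in\T$ and $w>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use the inequality $zs\le h(z)+e^s-1$. With $s=1$ it gives $\zeta(1)\le e-1+\int_0^1\!\int_\T h(\la)$. For $u\ge1$ take $s=u^{-\g}\vp$, so that $e^s-1\le(u^{-\g}+u^{-2\g})\vp$. By \eqref{trajEq} and \eqref{psiEq}, $\xi(u)=u^{-\g}\zeta(u)$ satisfies
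\[
\xi'(u)\le\int_\T h(\la(y,u))\d y+\g u^{-1-\g}\xi(u).
\]
Gr\"onwall's inequality yields $\xi\le e(e-1+A)$.

(b) The lower bound holds because $\xi$ is non-increasing after $U$. For the upper bound, continue a trajectory after $U$ by a solution of $\zeta'=\psi(\g\zeta/u)$. By \eqref{psiEq},
\begin{equation}\label{contEq}
(\log\xi)'\ge-Cu^{-1}(\zeta/u)^{\delta-1},
\end{equation}
and we integrate using (a). The supremum is upper semicontinuous in $x$ by Lemma \ref{closedLem}, and so is its uniform limit $w_\la$.

(c) Let $\la'=\max\{\la,1/\psi(\g)\}$ up to a time $u_0$ with $u_0h(1/\psi(\g))\le\e$, and $\la'=\la$ afterwards. Take $\zeta(u)=u$ on $[0,u_0]$ and continue it as in (b). This is a $(\la',x)$-trajectory for every $x$. After time $u_0$ it satisfies $\zeta/u\le(u/u_0)^{\g-1}$, so $\xi$ has a positive limit by \eqref{contEq}.

(d) Replacing $\la(y,u)$ by $\la(y,u/r)$ and $\zeta(u)$ by $r\zeta(u/r)$ multiplies $H(\la)$ by $r$ and $w_\la$ by $r^{1-\g}$. With translation invariance this gives the formula. Then $c_*>0$ follows from (a), and $c_*<\infty$ from (c).
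\end{proof}

For the rate function of the largest component, put $\omega(z)=\inf_{K\ge1}(\P(K<\#\mc C<\infty)+Kz)$. This function is concave, non-decreasing and continuous on $[0,\infty)$, with $\omega(0)=0$.

\begin{lemma}\label{thetaLem}
\leavevmode
\begin{enumerate}[(a)]
\item We have $p_0>0$ and $|\theta(q)-\theta(q')|\le\omega(\|q-q'\|_1)$.
\item We have $\Theta(0)=\theta$. For every $z>0$ there is $c_z\in(0,1)$ such that, for all $g\ge0$,
\[
c_z(1-\Theta(g))\le\Theta(g+z)-\Theta(g)\le\omega(z).
\]
\item The function $I$ is finite and continuous on $[\theta,1)$ and positive on $(\theta,1)$. The infimum in \eqref{IEq} is unchanged if we require the constraint to be strict and $w_\la$ and $\alpha$ to be bounded away from zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By local finiteness, there is a Euclidean ball outside which the root has no neighbour with positive probability. By monotonicity this stays true if we delete all Poisson points in the ball. The resulting event is independent of the event that the ball contains no Poisson point, so $p_0>0$. Next, couple the marks for $q$ and $q'$. By mass transport, the expected number of vertices of $\mc C$ with different marks, on the event $\#\mc C\le K$, is at most $K\|q-q'\|_1$. This gives the second claim.

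(b) Placing copies of a pattern $P$ side by side does not decrease the average in the definition of $\Theta$. So we may take $R$ arbitrarily large. Deleting a point of $P$ changes $\iint q_{P,y}(\tau)\d y\d\tau$ by at most $\int_0^1\g\tau^{\g-1}\d\tau=1$. A pattern for $g+z$ becomes one for $g$ after at most $zR^d+1$ deletions. The upper bound now follows from (a) and Jensen's inequality.

Conversely, add $\lfloor zR^d\rfloor$ independent uniform points to a pattern for $g$. For large $R$, each $y\in(0,R)^d$ is within distance $1$ of a new point with a probability bounded below in terms of $z$. Such a point marks the root with probability at least $\vp(1/\g)$, independently of everything else. So the mean of $1-\theta(q_{P,y})$ is multiplied by a factor at most $1-c_z$. This is the lower bound.

(c) Let $(\la,\alpha)$ satisfy the constraint for $\rho$, and let $\la'$ and $w_0$ be as in Lemma \ref{trajLem}(c). The pair $(\la',\alpha+\e)$ costs at most $2\e$ more, and $w_{\la'}(\alpha+\e)\ge w_\la\alpha+\e w_0$. By (b), it satisfies the constraint for $\rho+c(1-\rho)$, where $c=c_{\e w_0}$ does not depend on $\rho$. This proves the last assertion and shows that
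\[
I(\rho+c(1-\rho))\le I(\rho)+2\e .
\]
Since $I$ is non-decreasing and $I(\theta)=0$, it is finite and continuous. Finally, if $H(\la)\le1$, then $w_\la\le10$, and so $\int\Theta(w_\la\alpha)\le\theta+\omega(10\int\alpha)$. Hence $I(\rho)>0$ for $\rho>\theta$.
\end{proof}

\end{document}
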